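\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Ric}{\mathrm{Ric}}
\numberwithin{equation}{section}

\begin{document}
\title{Open Finsler manifolds of positive Ricci curvature and the Schoen--Yau theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that the Schoen--Yau theorem on open $3$-manifolds of positive Ricci curvature fails in Finsler geometry. More generally, for every closed manifold $N$ of non-negative Ricci curvature, we construct complete reversible Finsler metrics of positive Ricci curvature on $\mathbb{R}^2\times N$. They are Riemannian outside an arbitrarily narrow cone of directions. We also prove that, for a forward complete Finsler $n$-manifold of positive Ricci curvature, every finitely generated subgroup of the fundamental group has polynomial growth of degree at most $n-2$. No assumption on the S-curvature or on any other non-Riemannian quantity is needed. Our examples show that this bound is sharp in every dimension. Thus Anderson's Riemannian bound $n-3$ for the first Betti number becomes exactly $n-2$ in Finsler geometry.
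\end{abstract}

\section{Introduction}

The Ricci curvature of a Finsler space is the trace of its Riemann curvature. It controls conjugate points just as in Riemannian geometry, so the Bonnet--Myers theorem holds without change \cite{BCS}. For non-compact spaces much less is known about its topological consequences.

Let us recall the Riemannian situation. J. Milnor \cite{Mi} proved that, if a complete $n$-manifold has non-negative Ricci curvature, then the finitely generated subgroups of its fundamental group have polynomial growth of degree at most $n$. R. Schoen and S.-T. Yau \cite{SY} proved that a complete open $3$-manifold of positive Ricci curvature is diffeomorphic to $\mathbb{R}^3$; see \cite{Liu} for the non-negative case. In any dimension $n\geq3$, M. Anderson \cite{An} proved that positive Ricci curvature forces $b_1\leq n-3$. The warped products of P. Nabonnand \cite{Na} and L. B\'erard-Bergery \cite{BB} on $\mathbb{R}^3\times T^{n-3}$ attain this bound.

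Known Finsler results in this direction involve further hypotheses. They use bounds on the S-curvature \cite{Sh97}, the weighted Ricci curvature of a measure \cite{Oh}, or other restrictions on the non-Riemannian quantities \cite{SZ}. As far as we know, the following problem has remained open, even for reversible metrics.

\begin{problem}\label{problem}
Do the theorems of Schoen--Yau and Anderson hold for complete Finsler spaces of positive Ricci curvature? If not, what is the optimal restriction on the growth of the fundamental group and on the first Betti number?
\end{problem}

The first purpose of this paper is to give a negative answer to the first question.

\begin{theorem}\label{thm-example}
Let $(N,g_N)$ be a closed connected Riemannian manifold of dimension $k\geq1$ with non-negative Ricci curvature, and let $\epsilon\in(0,1)$. Then $\mathbb{R}^2\times N$ admits a complete reversible Finsler metric $F$ of positive Ricci curvature, invariant under $\mathrm{O}(2)\times\mathrm{Isom}(N)$. Moreover, there is a complete Riemannian metric $g$ on $\mathbb{R}^2\times N$ with the following properties.
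\begin{description}
\item{\rm (1)} The fundamental tensor of $F$ satisfies $(1-\epsilon)g\leq g^F_y\leq(1+\epsilon)g$ for all $y\neq0$.
\item{\rm (2)} $F(y)=|y|_g$ whenever the $g$-angle between $y$ and the $N$-factor is at least $\epsilon$.
\end{description}
\end{theorem}

Taking $N$ to be a flat torus and comparing with \cite{SY,An}, we get the following.

\begin{corollary}\label{cor-example}
For every $n\geq3$, the manifold $\mathbb{R}^2\times T^{n-2}$ admits a complete reversible Finsler metric of positive Ricci curvature, but no complete Riemannian metric of positive Ricci curvature. In particular, $\mathbb{R}^2\times S^1$ is a counterexample to the Finsler version of the Schoen--Yau theorem.
\end{corollary}

By (1) of Theorem \ref{thm-example}, neither Riemannian theorem can be rescued by requiring the uniformity constant to be close to $1$.

The second purpose is to prove that, for the growth of the fundamental group and for $b_1$, these examples are extremal.

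\begin{theorem}\label{thm-growth}
Let $(M,F)$ be a forward complete Finsler space of dimension $n\geq2$. Assume that its Ricci curvature is non-negative, and that it is positive in all directions at some point. Then every finitely generated subgroup of $\pi_1(M)$ is virtually nilpotent, with polynomial growth of degree at most $n-2$. In particular, $b_1(M)\leq n-2$.
\end{theorem}

Corollary \ref{cor-example} and Theorem \ref{thm-growth} together answer Problem \ref{problem}: for every $n\geq3$, the optimal bound for both invariants is $n-2$. In dimension three we obtain the following substitute for the Schoen--Yau theorem.

\begin{corollary}\label{cor-three}
Let $(M,F)$ be a complete non-compact Finsler $3$-manifold of positive Ricci curvature. Then its universal cover is contractible, and $\pi_1(M)$ is isomorphic to a subgroup of $\mathbb{Q}$. If $\pi_1(M)$ is finitely generated, then $M$ is homotopy equivalent to a point or to a circle, and both cases occur.
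\end{corollary}

The metrics in Theorem \ref{thm-example} come from a Riemannian warped product $g_B+e^{-2U}g_N$, with warping functions of the power type used in \cite{Na,We}. Its Ricci curvature is negative in directions close to the fibers, and we change the norm only near these directions. Changing a Minkowski norm on a cone, so that the curvature changes only for flag poles in that cone, is a technique used by M. Xu and S. Deng \cite{XD} for flag curvature. Related Finsler warped products were used in \cite{CSZ,MS} to construct Einstein metrics. The new point here is that a small change of the norm can reverse the sign of the term $|\nabla U|^2$ in the Ricci curvature of the fibers, at a cost which the curvature of the base can absorb.

For Theorem \ref{thm-growth} we follow Milnor's volume argument, with two changes. Volume is compared only near one orbit of the deck group, where all the relevant volume forms are equivalent. Moreover, a long minimal geodesic can be near this orbit only close to its endpoints.

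The paper is organized as follows. Section 2 collects the standard facts that we use. In Section 3 we compute the Ricci curvature of our warped products. In Section 4 we prove Theorem \ref{thm-example}. In Section 5 we prove Theorem \ref{thm-growth} and Corollary \ref{cor-three}, and pose two problems.

\section{Preliminaries}

All manifolds are smooth, connected and without boundary. We refer to \cite{BCS,Sh01} for the facts in Subsections 2.1--2.3.

\subsection{Finsler metrics and completeness}

A Finsler metric is a function $F:TM\to[0,\infty)$ which is smooth and positive off the zero section, positively homogeneous of degree one, and whose fundamental tensor
$$g^F_y=\tfrac12[F^2]_{y^iy^j}\,dx^idx^j$$
is positive definite for all $y\neq0$. It is {\it reversible} if $F(-y)=F(y)$. We denote by $d(p,q)$ the infimum of the lengths of curves from $p$ to $q$.

The space is {\it forward complete} if all the sets $\{d(p,\cdot)\leq R\}$ are compact. In this case, geodesics extend to all positive times, and for any $p,q$ there is a minimal geodesic from $p$ to $q$. It is {\it backward complete} if all the sets $\{d(\cdot,p)\leq R\}$ are compact, and {\it complete} if both conditions hold. These properties pass to covering spaces.

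\subsection{Geodesic spray and Ricci curvature}

In local coordinates, geodesics satisfy $\ddot x^i+2G^i(x,\dot x)=0$, and the Ricci curvature is
\begin{equation}\label{ric-def}
\Ric^F(y)=2\partial_{x^i}G^i-y^j\partial_{x^j}\partial_{y^i}G^i+2G^j\partial_{y^j}\partial_{y^i}G^i-\partial_{y^j}G^i\,\partial_{y^i}G^j .
\end{equation}
It is called positive if $\Ric^F(y)>0$ for all $y\neq0$.

Let $\bar g$ be a Riemannian metric with spray coefficients $\bar G^i$. Write the geodesic equation of $F$ as $D_t\dot x=S(\dot x)$, where $D_t$ is the covariant derivative of $\bar g$, so that $G^i=\bar G^i-\frac12S^i$. At the center of normal coordinates for $\bar g$, the $\bar G^i$ and all their $y$-derivatives vanish. So at this point (\ref{ric-def}) becomes
\begin{equation}\label{ric-S}
\Ric^F(y)=\Ric^{\bar g}(y,y)-\partial_{x^i}S^i+\tfrac12y^j\partial_{x^j}\mathrm{tr}\,\mathcal{J}+\tfrac12S^j\partial_{y^j}\mathrm{tr}\,\mathcal{J}-\tfrac14\mathrm{tr}(\mathcal{J}^2),
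\end{equation}
where $\mathcal{J}$ is the matrix $(\partial_{y^j}S^i)$.

\subsection{Jacobi fields and the index form}

Let $c$ be a unit speed geodesic in an $n$-dimensional Finsler space. The $g^F_{\dot c}$-orthogonal complement of $\dot c$ has a parallel $g^F_{\dot c}$-orthonormal frame. In this frame the Jacobi equation reads $J''+R(t)J=0$, where $R(t)$ is a symmetric matrix with trace $\Ric^F(\dot c(t))$. If $c$ is minimal, then it has no conjugate point before its endpoint, and the index form
$$I(X,X)=\int\big(|X'|^2-\langle RX,X\rangle\big)\,dt$$
is non-negative on piecewise smooth fields which vanish at both endpoints.

Let $Y(t)$ be the matrix solution of the Jacobi equation with $Y(0)=0$ and $Y'(0)=\mathrm{Id}$. If $\mathrm{tr}\,R\geq0$, then $(\det Y)^{1/(n-1)}$ is concave up to the first conjugate point. This gives Bishop's inequality
\begin{equation}\label{bishop}
0\leq\det Y(t)\leq t^{n-1}
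\end{equation}
on that interval. It is a statement about a matrix differential equation, and it involves no choice of a measure.

\subsection{Growth of groups}

For a finitely generated group $G$ with a word length $|\cdot|$, let $\beta_G(R)$ be the number of elements with $|\gamma|\leq R$. The following statement combines Gromov's theorem \cite{Gr} with the Bass--Guivarc'h formula \cite{Ba,Gu}.

\begin{theorem}\label{thm-gromov}
If $\beta_G$ is bounded by a polynomial, then $G$ is virtually nilpotent, and there are an integer $j\geq0$ and a constant $C$ with $C^{-1}R^j\leq\beta_G(R)\leq CR^j$ for all $R\geq1$. If $j\leq1$, then $G$ is virtually cyclic.
\end{theorem}

\section{The Ricci curvature of a Finsler warped product}

Let $(B,g_B)$ be a Riemannian surface with Gauss curvature $K_B$, let $U$ be a smooth function on $B$, and let $(N,g_N)$ be a Riemannian manifold of dimension $k$. For a tangent vector $y=(v,w)$ of $B\times N$, put
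$$\sigma=|v|^2,\qquad \tau=e^{-2U}|w|^2,\qquad s=\sigma/\tau,\qquad u=dU(v).$$
Let $\phi$ be a smooth positive function on $[0,\infty)$ such that $\phi(s)=1+s$ for all $s\geq s_0$, for some $s_0>0$. Define
\begin{equation}\label{def-F}
F^2=\tau\phi(s),
\end{equation}
with $F^2=\sigma$ when $w=0$. Then $F$ is smooth off the zero section, because $F^2=\sigma+\tau$ near each nonzero vector with $w=0$. A prime denotes the derivative in $s$. Put
$$P=\phi',\qquad Q=\phi-s\phi',\qquad W=PQ+2s\phi\phi''.$$
Throughout this section we assume that $F$ is a Finsler metric and that $P$, $Q$ and $W$ are positive. We need four more functions of $s$:
\begin{equation}\label{def-coeff}
\begin{gathered}
m=\frac QP,\qquad \lambda=\frac{2\phi Q\phi''}{PW},\qquad \mu=2-\frac{2s\phi\phi''}{W},\\
\nu=-2m'+3\lambda+2s\lambda'+k\mu-2s\mu'.
\end{gathered}
\end{equation}
For $s\geq s_0$ they take the constant values $1$, $0$, $2$ and $2k$ respectively. When $w=0$, we use these values.

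\begin{lemma}\label{lemma-spray}
With respect to the product metric $\bar g=g_B+g_N$, the geodesic equation of $F$ is $D_t\dot x=S(\dot x)$, where
$$S(v,w)=\big(-m\tau\nabla U+\lambda uv,\ \mu uw\big).$$
\end{lemma}

\begin{proof}
By continuity we may assume $w\neq0$. The partial derivatives of $\tau\phi(\sigma/\tau)$ in $\sigma$ and $\tau$ are $P$ and $Q$. Hence the Euler--Lagrange equations of $\frac12F^2$ are
\begin{equation}\label{EL}
D_t(Pv)=-Q\tau\nabla U,\qquad D_t(Qe^{-2U}w)=0 .
\end{equation}
They imply $\frac{d}{dt}(P^2\sigma)=-2PQ\tau u$ and $\frac{d}{dt}(Q^2\tau)=2uQ^2\tau$. Put $z=sP^2/Q^2$. Using $Q+sP=\phi$ and $Q'=-s\phi''$, we get
$$\frac{dz}{dt}=-\frac{2uP}{Q}-2uz=-\frac{2uP\phi}{Q^2},\qquad \frac{dz}{ds}=\frac{PW}{Q^3}.$$
Therefore $\dot s=-2u\phi Q/W$. Expanding (\ref{EL}) gives
$$D_tv=-\frac QP\,\tau\nabla U-\frac{\phi''\dot s}{P}\,v,\qquad D_tw=\Big(2u+\frac{s\phi''\dot s}{Q}\Big)w .$$
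Substituting the value of $\dot s$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop-ric}
The Ricci curvature of $F$ is
\begin{equation}\label{ric-formula}
\Ric^F(y)=K_B\sigma+\Ric^{g_N}(w,w)+\tau\big(m\Delta U+a_1|\nabla U|^2\big)+a_2\nabla^2U(v,v)+a_3u^2 .
\end{equation}
Here $a_1,a_2,a_3$ are smooth functions of $s\in[0,\infty)$ which depend only on $\phi$ and $k$, and
\begin{eqnarray*}
a_1&=&(\mu-2)(m-sm')+s\lambda m'-\tfrac12m\nu,\\
a_2&=&-m'+\tfrac12\lambda+s\lambda'+\tfrac k2\mu-s\mu'.
\end{eqnarray*}
For $s\geq s_0$ we have $a_1=a_3=-k$ and $a_2=k$. Moreover,
\begin{equation}\label{def-b}
b:=\frac{a_1(0)}{m(0)}=-\frac{4\phi(0)\phi''(0)}{\phi'(0)^2}-k .
\end{equation}
\end{proposition}

\begin{proof}
Again we may assume $w\neq0$. We apply (\ref{ric-S}) at the center of a product of normal coordinate systems, and compute its terms in turn. The first one is $\Ric^{\bar g}(y,y)=K_B\sigma+\Ric^{g_N}(w,w)$. At the center, the first $x$-derivatives of $\sigma$ and $|w|^2$ vanish, so the $x$-gradients of $\tau$ and $s$ are $-2\tau\nabla U$ and $2s\nabla U$. The $y$-gradients are
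$$\partial_v\tau=0,\qquad \partial_w\tau=\frac{2\tau w}{|w|^2},\qquad \partial_vs=\frac{2v}{\tau},\qquad \partial_ws=-\frac{2sw}{|w|^2}.$$

\medskip
(1) The divergence in $x$. Only the $B$-component of $S$ contributes, and
$$\partial_{x^i}S^i=-m\tau\Delta U+2\tau(m-sm')|\nabla U|^2+\lambda\nabla^2U(v,v)+2s\lambda'u^2 .$$

\medskip
(2) The matrix $\mathcal{J}$. Write $X\otimes Z$ for the matrix $(X^iZ^j)$. The four blocks of $\mathcal{J}$ are
\begin{eqnarray*}
\mathcal{J}_{BB}&=&-2m'\,\nabla U\otimes v+\lambda\,v\otimes\nabla U+\lambda u\,\mathrm{Id}+\frac{2\lambda'u}{\tau}\,v\otimes v,\\
\mathcal{J}_{BN}&=&-2\big(\tau(m-sm')\nabla U+s\lambda'uv\big)\otimes\frac{w}{|w|^2},\\
\mathcal{J}_{NB}&=&w\otimes\Big(\mu\nabla U+\frac{2\mu'u}{\tau}\,v\Big),\\
\mathcal{J}_{NN}&=&\mu u\,\mathrm{Id}-2s\mu'u\,\frac{w\otimes w}{|w|^2}.
\end{eqnarray*}
Since $\dim B=2$, the trace is $\mathrm{tr}\,\mathcal{J}=\nu u$. This identity holds at every point, because both sides are independent of the coordinates.

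\medskip
(3) The derivatives of the trace. From $\mathrm{tr}\,\mathcal{J}=\nu u$ we get
\begin{eqnarray*}
y^j\partial_{x^j}\mathrm{tr}\,\mathcal{J}&=&\nu\nabla^2U(v,v)+2s\nu'u^2,\\
S^j\partial_{y^j}\mathrm{tr}\,\mathcal{J}&=&-m\nu\tau|\nabla U|^2+\big(\lambda\nu+2\nu'(s\lambda-s\mu-m)\big)u^2 .
\end{eqnarray*}

\medskip
(4) The trace of the square. We have
$$\mathrm{tr}(\mathcal{J}^2)=\mathrm{tr}(\mathcal{J}_{BB}^2)+2\,\mathrm{tr}(\mathcal{J}_{BN}\mathcal{J}_{NB})+\mathrm{tr}(\mathcal{J}_{NN}^2).$$
In the expansion, $|\nabla U|^2$ arises in only two ways: from the product of the first two summands of $\mathcal{J}_{BB}$, and from the $\nabla U$-parts of $\mathcal{J}_{BN}$ and $\mathcal{J}_{NB}$. Every other term is $u^2$ times a polynomial in $s,m,m',\lambda,\lambda',\mu,\mu'$. Hence
$$\mathrm{tr}(\mathcal{J}^2)=-4\tau\big(s\lambda m'+\mu(m-sm')\big)|\nabla U|^2+e(s)u^2$$
for a smooth function $e$. For $s\geq s_0$, only $\mathcal{J}_{NN}=2u\,\mathrm{Id}$ contributes to $e$, so $e=4k$.

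\medskip
Inserting (1)--(4) in (\ref{ric-S}) gives (\ref{ric-formula}), with $a_1$ as stated, $a_2=\frac12\nu-\lambda$, and
$$a_3=-2s\lambda'+s\nu'+\tfrac12\lambda\nu+\nu'(s\lambda-s\mu-m)-\tfrac14e .$$
The formula for $a_2$ and the values for $s\geq s_0$ follow from (\ref{def-coeff}).

Finally, $m'=-\phi\phi''/P^2$. At $s=0$ we have $Q=\phi$, $W=PQ$, $\mu=2$ and $\lambda=2\phi\phi''/P^2$. Thus $b=-\frac12\nu(0)=m'(0)-\frac32\lambda(0)-k$, which is (\ref{def-b}).
\end{proof}

\medskip
Suppose that $N$ is Ricci-flat. At a vector tangent to $N$, (\ref{ric-formula}) reduces to $\tau m(0)(\Delta U+b|\nabla U|^2)$. In the Riemannian case $b=-k$, and positivity says that $e^{-kU}$ is strictly superharmonic. This is impossible on a complete surface of non-negative curvature, which is parabolic. By (\ref{def-b}), a Finsler norm can have $b>0$, and then this obstruction disappears.

\section{Complete metrics of positive Ricci curvature}

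To control the remaining directions, we need $b$ to dominate the coefficient $a_2$ everywhere.

\begin{lemma}\label{lemma-norm}
For any $k\geq1$ and $\epsilon\in(0,1)$, there is a function $\phi$ as in Section 3 with the following properties. For any $B$, $U$ and $k$-dimensional $N$, formula (\ref{def-F}) defines a reversible Finsler metric which satisfies (1) and (2) of Theorem \ref{thm-example} with $g=g_B+e^{-2U}g_N$. The functions $P,Q,W$ are positive, and
\begin{equation}\label{key}
A:=\sup_{s\geq0}|a_2(s)|<b .
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi(x)$ on $[0,\infty)$, supported in some interval $[0,x_0]$, such that
$$\chi_{xx}(0)=1,\qquad |(x\chi_{xx})_x|\leq1 .$$
For example, take $\chi(x)=e^{-x}\zeta(x/R)$, where $\zeta=1$ on $[0,1]$, $\zeta=0$ on $[2,\infty)$, and $R$ is large. Indeed, $(x\chi_{xx})_x$ equals $(1-x)e^{-x}$ on $[0,R]$, and it is $O(Re^{-R})$ on $[R,2R]$. For small $\theta>0$, put
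$$\phi(s)=1+s-\theta^3\chi(s/\theta^2),\qquad s_0=\theta^2x_0 .$$

In a $g$-orthonormal frame adapted to the two factors, write a tangent vector as $(v,\tilde w)\in\mathbb{R}^2\times\mathbb{R}^k$. Then
$$F^2=|v|^2+|\tilde w|^2-\theta^3\Psi(v/\theta,\tilde w),\qquad \Psi(v,\tilde w)=|\tilde w|^2\chi\big(|v|^2/|\tilde w|^2\big).$$
The function $\Psi$ is smooth off the origin, even, and homogeneous of degree two, so its Hessian is bounded. Hence $g^F_y=g+O(\theta)$ uniformly in $y$. Also $F^2=g$ when $|v|\geq\theta\sqrt{x_0}\,|\tilde w|$. So for small $\theta$, $F$ is a reversible Finsler metric satisfying (1) and (2).

Now regard all the coefficients as functions of $x=s/\theta^2\in[0,x_0]$. We have
$$P=1-\theta\chi_x,\qquad Q=1-\theta^3(\chi-x\chi_x),\qquad \phi''=-\frac{\chi_{xx}}{\theta},\qquad s\phi''=-\theta x\chi_{xx}.$$
As $\theta\to0$, the functions $\phi,P,Q,W$ converge to $1$ in $C^1[0,x_0]$. In particular $P,Q,W$ are positive for small $\theta$. In the same topology,
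$$\mu\to2,\qquad \theta\lambda\to-2\chi_{xx},\qquad \theta m'=\frac{\phi\chi_{xx}}{P^2}\to\chi_{xx}.$$
Since $s\frac{d}{ds}=x\frac{d}{dx}$, it follows that
$$\theta a_2\to-\chi_{xx}-\chi_{xx}-2x\chi_{xxx}=-2(x\chi_{xx})_x$$
uniformly on $[0,x_0]$. For $x\geq x_0$ we have $a_2=k$. So $A\leq3/\theta$ for all small $\theta$. On the other hand, (\ref{def-b}) gives $\theta b\to4\chi_{xx}(0)=4$. This proves (\ref{key}) for small $\theta$.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm-example}.}
Fix $\phi$ as in Lemma \ref{lemma-norm}. The smooth function $a_1-bm$ vanishes at $s=0$ and is constant for $s\geq s_0$. The function $a_3$ is also constant for $s\geq s_0$. So there is a constant $C$, depending only on $\phi$ and $k$, such that
\begin{equation}\label{errors}
\tau|a_1-bm|\leq C\sigma,\qquad |a_3|\leq C .
\end{equation}

Let $(r,\psi)$ be polar coordinates on $B=\mathbb{R}^2$, and put $\rho=1+r^2$. For $0<\delta<1/b$, set
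$$\eta=b\delta,\qquad g_B=dr^2+f(r)^2d\psi^2,\qquad f=r\rho^{-\eta/2},\qquad U=\tfrac{\delta}{2}\log\rho .$$
The function $f$ is smooth and odd with $f_r(0)=1$, so $g_B$ is a smooth complete metric. Since $N$ is closed, $g=g_B+e^{-2U}g_N$ is complete. By (1), $F$ is complete as well. It is clearly invariant under $\mathrm{O}(2)\times\mathrm{Isom}(N)$.

From $f_r/f=1/r-\eta r/\rho$ we obtain
\begin{equation}\label{gauss}
K_B=-\frac{f_{rr}}{f}=\frac{\eta\,(3+(1-\eta)r^2)}{\rho^2}\geq\frac{\eta(1-\eta)}{\rho}.
\end{equation}
The eigenvalues of $\nabla^2U$ are
$$U_{rr}=\frac{\delta(1-r^2)}{\rho^2},\qquad \frac{f_rU_r}{f}=\frac{\delta(1+(1-\eta)r^2)}{\rho^2},$$
and $|\nabla U|^2=\delta^2r^2/\rho^2$. Hence
\begin{equation}\label{U-bounds}
|\nabla^2U(v,v)|\leq\frac{\delta\sigma}{\rho},\qquad |\nabla U|^2\leq\frac{\delta^2}{\rho},\qquad u^2\leq\frac{\delta^2\sigma}{\rho}.
\end{equation}
The choice $\eta=b\delta$ gives
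\begin{equation}\label{vertical}
\Delta U+b|\nabla U|^2=\frac{\delta(2-\eta r^2)+b\delta^2r^2}{\rho^2}=\frac{2\delta}{\rho^2}.
\end{equation}

In (\ref{ric-formula}), write $a_1=bm+(a_1-bm)$ and drop the non-negative term $\Ric^{g_N}(w,w)$. By (\ref{key})--(\ref{vertical}),
$$\Ric^F(y)\geq\frac{2\delta m\tau}{\rho^2}+\frac{\delta\sigma}{\rho}\Big(b-A-(b^2+2C)\delta\Big).$$
The constants $b$, $A$ and $C$ do not depend on $\delta$, and $b>A$. So the last bracket is positive for small $\delta$. Since $m>0$, and $\sigma$ and $\tau$ do not both vanish when $y\neq0$, the Ricci curvature of $F$ is positive. This proves Theorem \ref{thm-example}.

\section{The fundamental group}

\subsection{Minimal geodesics and positive Ricci curvature}

\begin{lemma}\label{lemma-index}
Let $(M,F)$ be a Finsler space with non-negative Ricci curvature, and let $\mathcal{K}\subset M$ be a compact set over which the Ricci curvature is positive. Then there is $L>0$ with the following property. If $c:[-L,L]\to M$ is a unit speed geodesic with $c(0)\in\mathcal{K}$, then neither $c$ nor any lift of $c$ to a covering space is minimal.
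\end{lemma}

\begin{proof}
The unit vectors over $\mathcal{K}$ form a compact set. So there are $t_0\in(0,1]$ and $\kappa>0$ such that $\Ric^F(\dot c)\geq\kappa$ on $[0,t_0]$ for every unit speed geodesic with $c(0)\in\mathcal{K}$. Let $n=\dim M$, and choose $L>1$ with $2(n-1)/(L-1)<\kappa t_0$.

Let $\xi$ be the piecewise linear function which equals $1$ on $[-1,1]$ and decreases linearly to $0$ at $\pm L$. For a parallel orthonormal frame $E_1,\dots,E_{n-1}$ as in Subsection 2.3,
$$\sum_{i=1}^{n-1}I(\xi E_i,\xi E_i)=\frac{2(n-1)}{L-1}-\int_{-L}^{L}\xi^2\,\Ric^F(\dot c)\,dt\leq\frac{2(n-1)}{L-1}-\kappa t_0<0 .$$
A lift of $c$ has the same index form, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-growth}}

Let $\widetilde M$ be the universal cover, with the lifted metric and the deck group $\Gamma\cong\pi_1(M)$. Let $p\in\widetilde M$ be a point at which the Ricci curvature is positive. The main step is the following convergence statement.

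\begin{proposition}\label{prop-series}
Under the assumptions of Theorem \ref{thm-growth},
$$\sum_{\gamma\in\Gamma}\big(1+d(p,\gamma p)\big)^{1-n}<\infty .$$
\end{proposition}

\begin{proof}
Choose a relatively compact open neighborhood $V$ of $p$ whose $\Gamma$-translates are pairwise disjoint, and such that the Ricci curvature is positive over $\overline V$. Let $L$ be given by Lemma \ref{lemma-index} for the image of $\overline V$ in $M$.

Fix any $\Gamma$-invariant smooth positive density $d\mathrm{vol}$ on $\widetilde M$. By compactness of $\overline V$ and invariance under $\Gamma$, there is a constant $C_1$ such that
\begin{equation}\label{densities}
d\mathrm{vol}\leq C_1\,d\mathrm{vol}_{g^F_y}\qquad\text{for all nonzero vectors $y$ based in }\Gamma V .
\end{equation}

Let $\Sigma$ be the unit sphere of $F$ in $T_p\widetilde M$. The inner products $g^F_y$ on $T_y\Sigma$ define a Riemannian metric on $\Sigma$, with a finite measure $\omega$. For $y\in\Sigma$, let $c_y$ be the geodesic with initial velocity $y$, and let $\ell(y)\in(0,\infty]$ be the supremum of the times up to which it is minimal. Define
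$$\Phi:(0,\infty)\times\Sigma\to\widetilde M,\qquad \Phi(t,y)=c_y(t).$$
The differential of $\Phi$ sends $\partial_t$ to $\dot c_y$, and it sends an orthonormal basis of $T_y\Sigma$ to the columns of the Jacobi matrix $Y(t)$. So by (\ref{bishop}) and (\ref{densities}),
\begin{equation}\label{jacobian}
\Phi^*d\mathrm{vol}\leq C_1t^{n-1}\,dt\,d\omega
\end{equation}
at every $(t,y)$ with $t\leq\ell(y)$ and $\Phi(t,y)\in\Gamma V$.

Put $r=d(p,\cdot)$, and consider the Borel set
$$\mathcal{E}=\{(t,y):\ t>L,\ r(\Phi(t,y))=t,\ \Phi(t,y)\in\Gamma V\}.$$
By forward completeness, $\Phi(\mathcal{E})=\Gamma V\cap\{r>L\}$. If $(t,y)\in\mathcal{E}$, then Lemma \ref{lemma-index} shows that $c_y$ is not minimal on $[t-L,t+L]$. Hence $\ell(y)$ is finite and
$$\ell(y)-L\leq t\leq\ell(y).$$
So for each $y$, the set of $t$ with $(t,y)\in\mathcal{E}$ has measure at most $L$. By the area formula and (\ref{jacobian}),
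\begin{equation}\label{integral}
\int_{\Gamma V\cap\{r>L\}}r^{1-n}\,d\mathrm{vol}\leq\int_{\mathcal{E}}t^{1-n}\,\Phi^*d\mathrm{vol}\leq C_1L\,\omega(\Sigma)<\infty .
\end{equation}

The set $\{r\leq L\}$ is compact, so it meets only finitely many translates of $V$. On $\gamma V$ we have $r\leq d(p,\gamma p)+\sup_Vr$. The translates are disjoint and have the same positive volume. So (\ref{integral}) implies the proposition.
\end{proof}

\medskip
Now let $G\subset\Gamma$ be generated by a finite symmetric set, and let $\Lambda$ be the maximum of $d(p,\gamma p)$ over the generators. The triangle inequality gives $d(p,\gamma p)\leq\Lambda|\gamma|$ for all $\gamma\in G$. By Proposition \ref{prop-series},
$$\sum_{\gamma\in G}(1+|\gamma|)^{1-n}<\infty .$$
The quotient $\beta_G(R)/(1+R)^{n-1}$ is a sum over $\gamma\in G$ of terms which are bounded by $(1+|\gamma|)^{1-n}$ and tend to zero as $R\to\infty$. By dominated convergence,
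$$\beta_G(R)=o(R^{n-1}).$$
By Theorem \ref{thm-gromov}, $G$ is virtually nilpotent, and its degree of growth is an integer. This integer is less than $n-1$, hence at most $n-2$.

Finally, suppose that $j$ elements of $\pi_1(M)$ are linearly independent in $H_1(M;\mathbb{Q})$. The subgroup which they generate surjects onto $\mathbb{Z}^j$, so its degree of growth is at least $j$. Thus $b_1(M)\leq n-2$, and Theorem \ref{thm-growth} is proved.

\subsection{Proof of Corollary \ref{cor-three}}

We first show that the universal cover $\widetilde M$ has only one end. Otherwise there are a compact set $\mathcal{K}\subset\widetilde M$ and divergent sequences $p_i$, $q_i$ such that every curve from $p_i$ to $q_i$ meets $\mathcal{K}$. Backward completeness gives $d(p_i,\mathcal{K})\to\infty$, and forward completeness gives $d(\mathcal{K},q_i)\to\infty$. For large $i$, a minimal geodesic from $p_i$ to $q_i$ then contradicts Lemma \ref{lemma-index}.

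Since $\widetilde M$ is simply connected and has one end, $H^1_c(\widetilde M;\mathbb{Z})=0$. Poincar\'e duality gives $H_2(\widetilde M;\mathbb{Z})=0$. Also $H_3(\widetilde M;\mathbb{Z})=0$, because $\widetilde M$ is non-compact. Hence $\widetilde M$ is contractible, and consequently $\pi_1(M)$ is torsion-free.

By Theorems \ref{thm-growth} and \ref{thm-gromov}, each finitely generated subgroup of $\pi_1(M)$ is virtually cyclic. Being torsion-free, it is trivial or infinite cyclic. A torsion-free locally cyclic group is isomorphic to a subgroup of $\mathbb{Q}$.

If $\pi_1(M)$ is finitely generated, then it is trivial or $\mathbb{Z}$, so the aspherical manifold $M$ is homotopy equivalent to a point or to a circle. The first case is realized by a paraboloid in $\mathbb{R}^4$, and the second by Corollary \ref{cor-example}. This proves Corollary \ref{cor-three}.

\medskip
Our methods do not decide the following two questions.

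\begin{problem}
Does every complete Finsler $3$-manifold of positive Ricci curvature have finitely generated fundamental group? If it is contractible, must it be diffeomorphic to $\mathbb{R}^3$?
\end{problem}

\begin{problem}
If a finitely generated subgroup attains the degree $n-2$ in Theorem \ref{thm-growth}, must it be virtually abelian?
\end{problem}

\end{document}
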